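\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{times}

\theoremstyle{definition} \newtheorem{definition}{Definition}[section]
\theoremstyle{plain} \newtheorem{theorem}[definition]{Theorem}
\theoremstyle{plain} \newtheorem{proposition}[definition]{Proposition}
\theoremstyle{plain} \newtheorem{lemma}[definition]{Lemma}
\theoremstyle{plain} \newtheorem{observation}[definition]{Observation}
\theoremstyle{definition} \newtheorem{problem}[definition]{Problem}
\theoremstyle{definition} \newtheorem{question}{Question}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\dist}{dist}

\title{Clique geometries and the spectral characterization\\ of Hamming graphs}
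\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Hamming graph $H(D,q)$ is the Cartesian product of $D$ complete graphs of
order $q$. A graph is determined by its spectrum if every graph with the same
adjacency eigenvalues, counted with multiplicity, is isomorphic to it.

We consider the problem of whether Hamming graphs over large alphabets are
determined by their spectrum. Shrikhande settled the case $D=2$ in 1959. In
2008, Bang, van Dam, and Koolen settled the case $D=3$ and determined the local
structure of a cospectral graph for every $D$, leaving the problem open for all
$D\ge4$.

We solve the problem for every $D$: the graph $H(D,q)$ is determined by its
spectrum whenever $q\ge 10D^4$. The bound on $q$ must grow with $D$, since
cospectral mates exist whenever $3\le q\le D$.

The proof adapts the clique geometry method that Sun and Wilmes developed for
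primitive coherent configurations. A cospectral graph has a geometry of large
cliques. We show that the intersection graph of these cliques has in turn a
geometry of large complete bipartite subgraphs, and that each of these is a full
$q\times q$ grid.
\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite and simple. The \emph{spectrum} of a graph
is the multiset of eigenvalues of its adjacency matrix. Two graphs are
\emph{cospectral} if they have the same spectrum, and they are \emph{cospectral
mates} if, in addition, they are not isomorphic. A graph without a cospectral
mate is \emph{determined by its spectrum}. The \emph{Hamming graph} $H(D,q)$ has
vertex set $\{1,\dots,q\}^D$, and two vertices are adjacent if they differ in
exactly one coordinate. Its eigenvalues are
\[
    qj-D \quad\text{with multiplicity}\quad \binom{D}{j}(q-1)^{D-j}
    \qquad (0\le j\le D).
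\]

The spectral characterization of these graphs goes back to
Shrikhande~\cite{shrikhande}, whose 1959 theorem shows that $H(2,q)$ is
determined by its spectrum if and only if $q\ne4$. In 1963,
Hoffman~\cite{hoffman-polynomial} found a cospectral mate of the $4$-cube.
Further mates were found by Doob~\cite{doob} and by Haemers and
Spence~\cite{hs}. In 1981, Egawa~\cite{egawa} proved that for $q\ne4$, the graph
$H(D,q)$ is the only distance-regular graph with its parameters.

Egawa's theorem does not answer the spectral question, because in diameter at
least three a graph cospectral with a distance-regular graph need not be
distance-regular. For instance, Johnson graphs and Grassmann graphs have such
mates even when the diameter is fixed and the valency is large~\cite{dhks}.
See~\cite{dh,dkt,kcy} for surveys.

In 2008, Bang, van Dam, and Koolen~\cite{bdk} proved that $H(3,q)$ is determined
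by its spectrum for $q\ge36$. They also proved that for fixed $D$ and
sufficiently large $q$, every vertex neighborhood in a graph cospectral with
$H(D,q)$ is a disjoint union of $D$ cliques of order $q-1$. Their work left open
the following problem.

\begin{problem}\label{prob:main}
Fix $D\ge4$. Is $H(D,q)$ determined by its spectrum for all sufficiently large
$q$?
\end{problem}

We give a positive answer, with a polynomial bound on $q$.

\begin{theorem}\label{thm:main}
If $D\ge3$ and $q\ge10D^4$, then $H(D,q)$ is determined by its spectrum.
\end{theorem}

To our knowledge, no Hamming graph of diameter $D\ge4$ was previously known to
be determined by its spectrum. For $D=3$, the bound of~\cite{bdk} is better than
ours.

The main step of the proof is to find a second geometry on top of the cliques
of~\cite{bdk}, whose members play the role of the two-dimensional faces of
$H(D,q)$ (Theorem~\ref{thm:planes}). Section~\ref{sec:structure} describes this
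structure.

\subsection{Graphs of Hamming type}\label{sec:type}

The proof uses only part of the information in the spectrum.

\begin{definition}\label{def:type}
A graph on $n$ vertices is of \emph{Hamming type} $(D,q)$ if
\begin{enumerate}
    \item[(i)] it is connected and regular of valency $k=D(q-1)$;
    \item[(ii)] each of its eigenvalues has the form $qj-D$ for an integer
        $j\ge0$;
    \item[(iii)] it has at most $nk(q-2)/6$ triangles.
\end{enumerate}
\end{definition}

Every edge of $H(D,q)$ lies in $q-2$ triangles, so $H(D,q)$ is of Hamming type.
There are other examples. Let $q$ be a prime power and let $C\le\mathbb F_q^D$
be a linear code of minimum distance at least four. Then the Cayley graph of
$\mathbb F_q^D/C$ generated by the vectors of weight one is of Hamming type
$(D,q)$.

Theorem~\ref{thm:main} is a consequence of the following extremal result.

\begin{theorem}[Main]\label{thm:extremal}
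Let $D\ge3$ and $q\ge10D^4$. A graph of Hamming type $(D,q)$ has at most $q^D$
vertices. If it has exactly $q^D$ vertices, then it is isomorphic to $H(D,q)$.
\end{theorem}

\subsection{Cospectral mates}\label{sec:mates}

The bound on $q$ in Theorem~\ref{thm:main} cannot be made independent of $D$. We
recall the known construction that shows this (see~\cite{hs,bdk}).

\begin{proposition}\label{prop:mates}
If $3\le q\le D$, then $H(D,q)$ has a cospectral mate.
\end{proposition}
\begin{proof}
The graph $H(q,q)$ has $q^q$ vertices and $q^q$ maximal cliques, one for each
choice of a free coordinate and of values for the other coordinates. Its
vertex--clique incidence matrix $W$ is therefore square. The matrices
$WW\tp-qI$ and $W\tp W-qI$ are the adjacency matrices of $H(q,q)$ and of the
intersection graph $Y$ of the cliques, so these two graphs are cospectral.

Take two cliques with free coordinates $1$ and $2$, respectively, whose values
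differ in coordinate $3$ and agree in all later coordinates. They are disjoint,
and exactly one clique meets both. Hence $Y$ has two nonadjacent vertices with
exactly one common neighbor, which no Hamming graph has. The Cartesian product
of $Y$ and $H(D-q,q)$ has the same property and is cospectral with $H(D,q)$.
\end{proof}

So the least $q_0$ such that $H(D,q)$ is determined by its spectrum for all
$q\ge q_0$ satisfies $D<q_0\le10D^4$. We do not determine its exact value.

\subsection{Relation to coherent configurations}\label{sec:relation}

Our approach comes from the work of Sun and Wilmes~\cite{sw} on the
automorphisms of primitive coherent configurations. They construct
``asymptotically uniform clique geometries'' in graphs that are not strongly
regular, building on Metsch~\cite{metsch} (see also~\cite{bw}). Their starting
point is a bound $\mu$ on the number of common neighbors of nonadjacent
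vertices. A vertex with more than $\mu$ neighbors in a clique must then be
adjacent to the whole clique. Consequently, large cliques found locally extend
uniquely to maximal cliques, and these fit together into a geometry. Once the
orders of the cliques are known approximately, the number of cliques at a vertex
is known exactly.

We apply this scheme to the intersection graph of the cliques of a graph of
Hamming type. That graph has no large cliques, so we use complete bipartite
subgraphs instead. Walks of length three take the place of common neighbors,
and the necessary bound on their number comes from the spectrum rather than
from coherence. We do not need any theorem of~\cite{sw}.

Several steps have other precedents. Theorem~\ref{thm:lines} is the local
theorem of~\cite{bdk}, which we reprove under the hypotheses of
Definition~\ref{def:type} using the claw argument of Bose and Laskar~\cite{bl}.
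Lemma~\ref{lem:transversals} is modeled on an observation of Hoffman
(cf.~\cite{hoffman-least}): if the least eigenvalue is bounded, then a vertex is
adjacent to few or to almost all vertices of a large clique. The count in
Section~\ref{sec:spheres} follows Mulder's~\cite{mulder} for $(0,2)$-graphs.
The only result we use without proof is Egawa's theorem.

\subsection{Notation}\label{sec:notation}

We write $N(x)$ for the set of neighbors of a vertex $x$, and $\dist(x,y)$ for
the distance between $x$ and $y$. The vector $\delta_a$ is the indicator of the
index $a$.

For real symmetric matrices, $P\succeq Q$ means that $P-Q$ is positive
semidefinite. If $P\succeq0$, then
\[
    \langle u,Pv\rangle^2\le\langle u,Pu\rangle\langle v,Pv\rangle
\]
for all vectors $u,v$. In particular, if $P\succeq0$ has all diagonal entries
equal to $p$, then all its entries lie in $[-p,p]$.

\section{Structure theory of graphs of Hamming type}\label{sec:structure}

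In this section we state our structural results and outline their proofs.

From now on, we \textbf{assume} that $D\ge3$ and $q\ge10D^4$, and $X=(V,E)$
denotes a graph of Hamming type $(D,q)$ with $n$ vertices, valency $k=D(q-1)$,
and adjacency matrix $A$. We put $d=D-1$. Our assumptions give
\begin{equation}\label{eq:small}
    D^2\le q/90,\qquad D^3\le q/30,\qquad D^4\le q/10.
\end{equation}

As in~\cite{sw}, a \emph{clique geometry} is a family of maximal cliques that
covers each edge exactly once. We call its members \emph{lines}.

\begin{theorem}\label{thm:lines}
The graph $X$ has a clique geometry $\mcL$ in which every line has $q$ vertices
and every vertex lies on $D$ lines. Moreover, every triangle of $X$ is contained
in a line.
\end{theorem}
\begin{proof}[Overview of proof of Theorem~\ref{thm:lines}]
The matrix $(A+DI)(A+DI-qI)$ is positive semidefinite and has a small diagonal.
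Hence adjacent vertices have about $q$ common neighbors, while nonadjacent
vertices have few. This gives a clique geometry with lines of order about $q$,
and so with at most $D$ lines at each vertex. By convexity, the lines already
contain as many triangles as Definition~\ref{def:type} permits, which forces the
exact statement.

The full proof is in Section~\ref{sec:lines}.
\end{proof}

\emph{Notation.} Let $X^*$ be the graph on $\mcL$ in which two distinct lines
are adjacent if they have a vertex in common. We say that adjacent lines
\emph{meet}; thus a line does not meet itself. The graph $X^*$ is regular of
valency $dq$. We denote its adjacency matrix by $T$. A \emph{transversal} of two
disjoint lines $K,L$ is a line that meets both, and $t(K,L)$ is the number of
transversals.

The next two lemmas contain most of what we need from the spectrum of $X^*$.
The first says that two lines are joined by about $q^2$ walks of length three
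if they meet, and by far fewer otherwise.

\begin{lemma}\label{lem:walks}
For all lines $K$ and $L$, not necessarily distinct,
\[
    |T^3(K,L)-q^2T(K,L)|\le d^2q.
\]
\end{lemma}

The second says that two disjoint lines are either almost parallel or very far
from parallel.

\begin{lemma}\label{lem:transversals}
If $K$ and $L$ are disjoint lines, then $t(K,L)\le q$, and either
$t(K,L)\le d^3/2$ or $t(K,L)\ge q-d^3/2$.
\end{lemma}
\begin{proof}[Overview of proof of Lemmas~\ref{lem:walks}
and~\ref{lem:transversals}]
The eigenvalues of $T$ are multiples of $q$, and none is below $-q$. So
$T^3-q^2T\succeq0$, and Theorem~\ref{thm:lines} determines the diagonal of this
matrix. This gives the first lemma. For the second, we mark the vertices of $L$
that lie on a transversal, and we bound the variance of this marking by the
Cauchy--Schwarz inequality for the positive part of $T$.

Both proofs are in Section~\ref{sec:transversals}.
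\end{proof}

\begin{definition}\label{def:plane}
A \emph{biclique} is an ordered pair $(\mcA,\mcB)$ of sets of lines such that
every line of $\mcA$ meets every line of $\mcB$. It is \emph{maximal} if no line
can be added to either side. A \emph{plane} is a maximal biclique with
$|\mcA|\ge3q/4$ and $|\mcB|\ge3q/4$.
\end{definition}

The two sides of a biclique have no line in common. If $(\mcA,\mcB)$ is a plane,
then so is $(\mcB,\mcA)$. Our main structural result is that the planes form a
geometry on $X^*$ and that each of them is a full grid.

\begin{theorem}\label{thm:planes}
If the lines $L$ and $L'$ meet, then there is a unique plane $(\mcA,\mcB)$ with
$L\in\mcA$ and $L'\in\mcB$. Each side of a plane consists of exactly $q$
pairwise disjoint lines.
\end{theorem}
\begin{proof}[Overview of proof of Theorem~\ref{thm:planes}]
By Lemma~\ref{lem:walks}, there are about $q^2$ quadrilaterals of lines through
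$L$ and $L'$. By Lemma~\ref{lem:transversals}, most of them use only about $q$
lines meeting $L$ and about $q$ lines meeting $L'$. We obtain a bipartite
subgraph of $X^*$ that is nearly complete. Two vertices of large degree on
opposite sides of this subgraph are joined by many walks of length three, so
they are adjacent. This produces a plane.

Lemma~\ref{lem:walks} also shows that a line outside a plane meets few of its
lines. We deduce that the plane is unique and that its sides have almost $q$
lines. The $dq$ lines meeting $L$ are therefore partitioned into sets of size at
most $q$ and close to $q$. There can only be $d$ such sets, so each has size
exactly $q$.

Section~\ref{sec:planes} gives the complete argument.
\end{proof}

\section{Overview of the characterization}\label{sec:overview}

We now explain how the planes are used to prove Theorem~\ref{thm:extremal}. They
limit the growth of the spheres of $X$ to that of $H(D,q)$.

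\begin{lemma}\label{lem:growth}
Let $x,z\in V$ and $i=\dist(x,z)$. Then $i\le D$. The vertex $z$ has at least
$i$ neighbors at distance $i-1$ from $x$, and at most $(D-i)(q-1)$ neighbors at
distance $i+1$ from $x$.
\end{lemma}
\begin{proof}[Overview of proof of Lemma~\ref{lem:growth}]
We follow a shortest path from $x$ to $z$ and count the lines that lead back
toward $x$. At each step, the planes carry all such lines to the next vertex,
and the step itself supplies one more.

The proof is in Section~\ref{sec:spheres}.
\end{proof}

When both bounds are always attained, we can appeal to Egawa's theorem
(\cite{egawa}; see also~\cite[Section~9.2]{bcn}).

\begin{theorem}[Egawa]\label{thm:egawa}
Let $q\ne4$, and let $Y$ be a connected graph of diameter $D$. Suppose that
whenever $\dist(x,z)=i$, the vertex $z$ has exactly $i$ neighbors at distance
$i-1$ from $x$, and exactly $(D-i)(q-1)$ neighbors at distance $i+1$ from $x$.
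Then $Y$ is isomorphic to $H(D,q)$.
\end{theorem}

Our two main theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Fix $x\in V$, and let $k_i$ be the number of vertices at distance $i$ from $x$.
Count the edges between the spheres of radii $i$ and $i+1$. By
Lemma~\ref{lem:growth},
\begin{equation}\label{eq:spheres}
    (i+1)k_{i+1}\le(D-i)(q-1)k_i \qquad (0\le i<D).
\end{equation}
Hence $k_i\le\binom Di(q-1)^i$. Since $X$ has diameter at most $D$, we obtain
$n\le q^D$.

If $n=q^D$, then Eq.~\eqref{eq:spheres} is an equality for every $i$ and every
$x$. So $X$ has diameter $D$, and both bounds of Lemma~\ref{lem:growth} are
attained for all $x$ and $z$. By Theorem~\ref{thm:egawa}, $X$ is isomorphic to
$H(D,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y$ be cospectral with $H(D,q)$. The traces of the zeroth, second, and third
powers of the adjacency matrix show that $Y$ has the same numbers of vertices,
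edges, and triangles as $H(D,q)$. Its average degree $D(q-1)$ equals its largest
eigenvalue, so $Y$ is regular. This eigenvalue is simple, so $Y$ is connected.
Thus $Y$ is of Hamming type $(D,q)$ and has $q^D$ vertices, and
Theorem~\ref{thm:extremal} applies.
\end{proof}

\section{Clique geometries}\label{sec:lines}

In this section we prove Theorem~\ref{thm:lines}. Let
\[
    G=A+DI,\qquad F=G^2-qG=A^2+(2D-q)A+D(D-q)I.
\]
The eigenvalues of $G$ are nonnegative multiples of $q$, so $F\succeq0$. The
entries of $F$ are
\begin{equation}\label{eq:F}
    F(x,y)=
    \begin{cases}
        D(D-1) & \text{if } x=y,\\
        |N(x)\cap N(y)|+2D-q & \text{if $x$ and $y$ are adjacent},\\
        |N(x)\cap N(y)| & \text{otherwise}.
    \end{cases}
\end{equation}
All of them are at most $D(D-1)$ in absolute value, which gives the following
bounds.

\begin{observation}\label{obs:codegrees}
Two distinct nonadjacent vertices of $X$ have at most $D^2$ common neighbors.
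Two adjacent vertices have at least $q-2D^2$ and at most $q+2D^2$ common
neighbors. \qed
\end{observation}

\begin{lemma}\label{lem:big-clique}
Every edge of $X$ lies in a clique of order at least $q-2D^3$.
\end{lemma}
\begin{proof}
Let $\{x,y\}$ be an edge. We first show that $N(x)$ contains no independent set
of size $D+1$. Otherwise, apply inclusion--exclusion to the sets
$N(x)\cap N(u)$, where $u$ runs over the independent set. By
Observation~\ref{obs:codegrees},
\[
    Dq>k\ge(D+1)(q-2D^2)-\binom{D+1}{2}D^2.
\]
This gives $q<2D^2(D+1)+D^3(D+1)/2<2D^4$, a contradiction.

Let $S$ be a maximal independent subset of $N(x)$ containing $y$. Every vertex
of $N(x)$ is equal or adjacent to a vertex of $S$, so $k\le|S|(q+2D^2+1)$. If
$|S|\le D-1$, this gives $q\le2D^3+2D$, which is false. Hence $|S|=D$.

Let $C$ be the set of vertices of $N(x)$ that are neither equal nor adjacent to
any vertex of $S\setminus\{y\}$. Then $y\in C$. The set $C$ is a clique, since
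two nonadjacent vertices of $C$ would extend $S\setminus\{y\}$ to an independent
set of size $D+1$. No vertex of $S\setminus\{y\}$ lies in $N(x)\cap N(y)$, and
each is adjacent to at most $D^2$ vertices of this set. Therefore
\[
    |C|\ge q-2D^2-(D-1)D^2\ge q-2D^3,
\]
and $C\cup\{x\}$ is the required clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Let $\mcL$ be the set of maximal cliques of order at least $q-2D^3$. By
Lemma~\ref{lem:big-clique}, these cliques cover all edges.

Let $L,L'\in\mcL$ be distinct. By maximality, there are nonadjacent vertices
$u\in L\setminus L'$ and $u'\in L'\setminus L$. Every vertex of $L\cap L'$ is
adjacent to both, so $|L\cap L'|\le D^2$. If $L$ and $L'$ shared an edge, its
ends would have at least
\[
    2(q-2D^3)-D^2-2>q+2D^2
\]
common neighbors, contrary to Observation~\ref{obs:codegrees}. So $\mcL$ is a
clique geometry.

Fix a vertex $x$. The lines through $x$ partition $N(x)$. Since
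$q>(D+1)(2D^3+1)$, we have $(D+1)(q-2D^3-1)>k$, so there are at most $D$ such
lines. Let $s_1,\dots,s_D$ be the sizes of the parts, padded with zeros if
necessary. The number of ordered pairs of adjacent vertices in $N(x)$ is at
least
\begin{equation}\label{eq:convex}
    \sum_{i=1}^Ds_i(s_i-1)\ge\frac{k^2}{D}-k=k(q-2).
\end{equation}

Summing the number of these pairs over all $x$ counts every triangle six times.
By Definition~\ref{def:type}~(iii), the sum is at most $nk(q-2)$. So there are
exactly $k(q-2)$ such pairs at each $x$. Equality in Eq.~\eqref{eq:convex} means
that $s_i=q-1$ for all $i$. Furthermore, no edge joins different parts of
$N(x)$, so every triangle at $x$ is contained in a line.
\end{proof}

\section{Walks and transversals}\label{sec:transversals}

We now prove Lemmas~\ref{lem:walks} and~\ref{lem:transversals}. We begin with
three consequences of the fact that every triangle lies in a line.

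\begin{observation}\label{obs:geometry}
The geometry $\mcL$ has the following properties.
\begin{enumerate}
    \item[(i)] A vertex outside a line has at most one neighbor on that line.
    \item[(ii)] Three lines that meet pairwise have a vertex in common.
    \item[(iii)] Two lines that meet have exactly $d-1$ common neighbors in
        $X^*$.
\end{enumerate}
\end{observation}
\begin{proof}
If $z$ has two neighbors on $L$, then the three vertices form a triangle. The
line containing this triangle shares an edge with $L$, so it is $L$, and
$z\in L$. This proves~(i).

If three lines meet pairwise and have no common vertex, then their three
intersection vertices are distinct. The intersection vertex of two of the lines
lies outside the third and has two neighbors on it, contrary to~(i). This
proves~(ii).

By~(ii), the lines meeting both of two given meeting lines are the $D-2$ other
lines through their common vertex. This proves~(iii).
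\end{proof}

Let $W$ be the $V\times\mcL$ incidence matrix of the geometry. By
Theorem~\ref{thm:lines},
\begin{equation}\label{eq:incidence}
    WW\tp=G,\qquad W\tp W=T+qI,\qquad WTW\tp=G^2-qG=F.
\end{equation}
The matrices $WW\tp$ and $W\tp W$ have the same nonzero eigenvalues. Hence all
eigenvalues of $T$ lie in the set
\[
    \{-q,\,0,\,q,\,2q,\,\dots\},
\]
and the eigenspace of $T$ for $-q$ is the kernel of $W$. Let $T_+$ be the matrix
obtained from $T$ by replacing the eigenvalue $-q$ with $0$. Evaluating on the
possible eigenvalues, we find that
\begin{equation}\label{eq:psd}
    T^3\succeq q^2T,\qquad T^2\succeq qT,\qquad
    \frac{T^2+qT}{2q}\succeq T_+\succeq0.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:walks}]
Every line $L$ has $dq$ neighbors in $X^*$, and by
Observation~\ref{obs:geometry}~(iii), each has $d-1$ neighbors in common with
$L$. So $T^3(L,L)=d(d-1)q$. Thus the positive semidefinite matrix $T^3-q^2T$ has
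constant diagonal $d(d-1)q\le d^2q$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transversals}]
Write $t=t(K,L)$, and let $h=WT\delta_K$. For a vertex $z$, the entry $h(z)$ is
the number of lines through $z$ that meet $K$. If $z\notin K$, this is the
number of neighbors of $z$ on $K$, so $h(z)\in\{0,1\}$ by
Observation~\ref{obs:geometry}~(i). Each transversal contains exactly one vertex
of $L$. Hence $h$ equals $1$ on exactly $t$ vertices of $L$ and vanishes on the
rest of $L$. In particular, $t\le q$.

Define the vector $c$ on $V$ by $c(z)=h(z)-t/q$ for $z\in L$, and $c(z)=0$ for
$z\notin L$. Its entries sum to zero, and
\[
    \langle c,h\rangle=\|c\|^2=w,\qquad\text{where } w=t(1-t/q).
\]
The vector $v=W\tp c$ is orthogonal to the kernel of $W$, so $Tv=T_+v$.
Therefore
\[
    w=\langle c,WT\delta_K\rangle=\langle v,T\delta_K\rangle
     =\langle v,T_+\delta_K\rangle,
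\]
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
    w^2\le\langle v,T_+v\rangle\,T_+(K,K).
\end{equation}

We estimate the two factors. By Eq.~\eqref{eq:psd},
\[
    T_+(K,K)\le\frac{T^2(K,K)}{2q}=\frac d2.
\]
By Eq.~\eqref{eq:incidence},
$\langle v,T_+v\rangle=\langle v,Tv\rangle=\langle c,Fc\rangle$. Two vertices of
$L$ have exactly $q-2$ common neighbors. So by Eq.~\eqref{eq:F}, the restriction
of $F$ to $L\times L$ has diagonal entries $Dd$ and off-diagonal entries $2d$.
Since $c$ is supported on $L$ and sums to zero,
\[
    \langle c,Fc\rangle=(Dd-2d)\|c\|^2=d(d-1)w.
\]
Now Eq.~\eqref{eq:cs} gives $w\le d^2(d-1)/2$.

Let $s=\min\{t,q-t\}$, so that $w=s(1-s/q)$. Since $s\le q/2$, we have
$s\le2w\le d^3$. As $q\ge d^4$, it follows that $1-s/q\ge(d-1)/d$. Hence
$s\le wd/(d-1)\le d^3/2$.
\end{proof}

\section{Biclique geometries}\label{sec:planes}

In this section we prove Theorem~\ref{thm:planes}. We first construct a plane
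through two given lines. We then show that the planes cover each edge of $X^*$
once, and finally we determine their size.

\subsection{Existence of planes}

\begin{lemma}\label{lem:existence}
If the lines $L$ and $L'$ meet, then there is a plane $(\mcA,\mcB)$ with
$L\in\mcA$ and $L'\in\mcB$.
\end{lemma}
\begin{proof}
Let $x$ be the common vertex of $L$ and $L'$, and let $\mcZ$ be the set of the
$d-1$ other lines through $x$. Let $\mcK$ be the set of lines that meet $L'$ and
do not contain $x$, and let $\mcM$ be the set of lines that meet $L$ and do not
contain $x$. Then $|\mcK|=|\mcM|=d(q-1)$. By
Observation~\ref{obs:geometry}~(ii), a line of $\mcK$ meets no line through $x$
other than $L'$, and a line of $\mcM$ meets no line through $x$ other than $L$.
In particular, $\mcK$ and $\mcM$ are disjoint. Let $H$ be the bipartite subgraph
of $X^*$ between $\mcK$ and $\mcM$, and let $e$ be its number of edges.

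We first estimate $e$ by counting the walks $(L',K,M,L)$ in $X^*$. There are
$2dq-1$ such walks with $K=L$ or $M=L'$. In every other walk, either
$K,M\in\mcZ$, or $K\in\mcK$ and $M\in\mcM$. Hence
\[
    T^3(L',L)=e+(2dq-1)+(d-1)(d-2).
\]
The last two terms add up to at most $(2d+1)q$. By Lemma~\ref{lem:walks},
\begin{equation}\label{eq:e}
    |e-q^2|\le(d^2+2d+1)q=D^2q.
\end{equation}

Next we consider the degrees in $H$. A line $K\in\mcK$ is disjoint from $L$, and
the transversals of $K$ and $L$ are $L'$ and the neighbors of $K$ in $H$. So $K$
has degree $t(K,L)-1$ in $H$. Likewise, a line $M\in\mcM$ has degree
$t(M,L')-1$. By Lemma~\ref{lem:transversals}, every vertex of $H$ has degree
less than $q$, and it is either \emph{light}, of degree less than $d^3/2$, or
\emph{heavy}, of degree at least $q-d^3/2-1$.

Let $H'$ be the subgraph of $H$ induced on the heavy vertices. At most
$2dq\cdot d^3/2=d^4q$ edges of $H$ have a light end. By Eqs.~\eqref{eq:e}
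and~\eqref{eq:small}, the number of edges of $H'$ is at least
\[
    q^2-(D^2+d^4)q\ge q^2-D^4q\ge0.9q^2.
\]
Since $d^3/2+1\le D^3/2\le q/60$, the number of vertices on each side of $H'$ is
at most
\[
    \frac{q^2+D^2q}{q-q/60}\le\frac{91}{90}\cdot\frac{60}{59}\,q<1.03q.
\]
As $1.03^2-0.9<0.17$, fewer than $0.17q^2$ pairs of vertices on opposite sides
of $H'$ are nonadjacent.

Let $\mcA_0\subseteq\mcK$ and $\mcB_0\subseteq\mcM$ consist of the heavy
vertices that have degree at least $q/2$ in $H'$. Counting the edges of $H'$, we
get
\[
    0.9q^2\le|\mcA_0|\,q+(1.03q-|\mcA_0|)\,q/2.
\]
So $|\mcA_0|\ge0.77q$, and similarly $|\mcB_0|\ge0.77q$.

We claim that every $K\in\mcA_0$ meets every $M\in\mcB_0$. There are at least
$q^2/4$ pairs $(M',K')$ in which $M'$ is a neighbor of $K$ in $H'$ and $K'$ is a
neighbor of $M$ in $H'$. All but $0.17q^2$ of these pairs are adjacent, and each
adjacent pair gives a walk $(K,M',K',M)$. Hence
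\[
    T^3(K,M)\ge0.08q^2>d^2q.
\]
By Lemma~\ref{lem:walks}, $T(K,M)\ne0$, which proves the claim.

It follows that $(\mcA_0\cup\{L\},\,\mcB_0\cup\{L'\})$ is a biclique. Any
maximal biclique extending it is a plane.
\end{proof}

\subsection{Uniqueness of planes}

The next lemma is the analogue, for bicliques, of the fact that a vertex outside
a maximal clique has at most $\mu$ neighbors in it. By symmetry, it also holds
with the two sides interchanged.

\begin{lemma}\label{lem:rigid}
Let $(\mcA,\mcB)$ be a plane.
\begin{enumerate}
    \item[(i)] The lines of $\mcB$ are pairwise disjoint, and $|\mcB|\le q$.
    \item[(ii)] A line $K\notin\mcA$ meets at most $4d^2/3$ lines of $\mcB$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two lines of $\mcB$ have at least $|\mcA|>d-1$ common neighbors in $X^*$, so
they are disjoint by Observation~\ref{obs:geometry}~(iii). They therefore meet a
fixed line of $\mcA$ in distinct vertices. This proves~(i).

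Suppose that $K\notin\mcA$ meets $j$ lines of $\mcB$. By maximality, there is a
line $M\in\mcB$, possibly $K$ itself, with $T(K,M)=0$. We obtain a walk
$(K,M',K',M)$ for each of the $j$ lines $M'\in\mcB$ that meet $K$ and each
$K'\in\mcA$. By Lemma~\ref{lem:walks},
\[
    j\cdot3q/4\le j|\mcA|\le T^3(K,M)\le d^2q,
\]
which proves~(ii).
\end{proof}

\begin{lemma}\label{lem:unique}
If the lines $L$ and $L'$ meet, then there is at most one plane $(\mcA,\mcB)$
with $L\in\mcA$ and $L'\in\mcB$.
\end{lemma}
\begin{proof}
Suppose that $(\mcA,\mcB)$ and $(\mcA',\mcB')$ are two distinct such planes.
Each side of a maximal biclique determines the other, so $\mcA\ne\mcA'$. We may
assume that there is a line $K\in\mcA'\setminus\mcA$. It meets every line of
$\mcB\cap\mcB'$, so $|\mcB\cap\mcB'|\le4d^2/3$ by Lemma~\ref{lem:rigid}~(ii).
Since $|\mcA|\le q$, the sets $\mcA\times\mcB$ and $\mcA'\times\mcB'$ have at
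most $4d^2q/3$ pairs in common.

Each pair $(K',M')$ in their union gives a walk $(L',K',M',L)$. Therefore, using
Eq.~\eqref{eq:small},
\[
    T^3(L',L)\ge2\left(\frac{3q}{4}\right)^2-\frac43d^2q>q^2+d^2q.
\]
This contradicts Lemma~\ref{lem:walks}.
\end{proof}

\subsection{The size of a plane}

We first show that the sides of a plane have nearly the largest possible size.

\begin{lemma}\label{lem:uniform}
Each side of a plane has at least $q-8d^3$ lines.
\end{lemma}
\begin{proof}
Let $(\mcA,\mcB)$ be a plane, let $a=|\mcA|$ and $b=|\mcB|$, and let $v$ be the
indicator vector of $\mcA\cup\mcB$. By Lemma~\ref{lem:rigid}~(i), the vector
$Tv$ equals $b$ on $\mcA$ and $a$ on $\mcB$. By Lemma~\ref{lem:rigid}~(ii), its
other entries are at most $8d^2/3$. All its entries are nonnegative, and their
sum is $(a+b)dq$. Hence
\[
    \langle v,Tv\rangle=2ab,\qquad
    \|Tv\|^2\le ab(a+b)+\frac83d^3q(a+b).
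\]
By Eq.~\eqref{eq:psd}, we have $q\langle v,Tv\rangle\le\|Tv\|^2$. Dividing by
$ab$ and using $a,b\ge3q/4$, we obtain
\[
    (q-a)+(q-b)\le\frac83d^3q\left(\frac1a+\frac1b\right)
    \le\frac{64}{9}d^3<8d^3.
\]
Both terms on the left are nonnegative by Lemma~\ref{lem:rigid}~(i), so the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planes}]
Existence and uniqueness are Lemmas~\ref{lem:existence} and~\ref{lem:unique},
and the lines on each side are disjoint by Lemma~\ref{lem:rigid}~(i). It remains
to determine the sizes.

Fix a line $L$. As $(\mcA,\mcB)$ runs over the planes with $L\in\mcA$, the sets
$\mcB$ partition the $dq$ lines that meet $L$. By Lemma~\ref{lem:uniform}, each
part has at least $q-8d^3$ lines. Since $q>8d^3(d+1)$, we have
\[
    (d+1)(q-8d^3)>dq,
\]
so there are at most $d$ parts. Each has at most $q$ lines, and therefore each
has exactly $q$. Every side of every plane occurs as such a part for some $L$.
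\end{proof}

\section{Growth of spheres}\label{sec:spheres}

It remains to prove Lemma~\ref{lem:growth}. We use Theorem~\ref{thm:planes} in
the following form.

\begin{observation}\label{obs:grid}
Let $(\mcA,\mcB)$ be a plane and let $L\in\mcA$. Then every vertex of $L$ lies
on exactly one line of $\mcB$.
\end{observation}
\begin{proof}
The $q$ lines of $\mcB$ are disjoint, and each contains one of the $q$ vertices
of $L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Fix $x\in V$. We call a line through a vertex $z$ \emph{descending at $z$} if it
contains a vertex at distance $\dist(x,z)-1$ from $x$. Since a line is a clique,
such a line contains no vertex at distance $\dist(x,z)+1$ from $x$.

We prove by induction on $i=\dist(x,z)$ that at least $i$ lines are descending
at $z$. This is trivial for $i=0$. Let $i\ge1$, choose a neighbor $y$ of $z$
with $\dist(x,y)=i-1$, and let $L$ be the line through $y$ and $z$. Then $L$ is
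descending at $z$, but not at $y$.

Let $L'$ be a line that is descending at $y$, and choose $u\in L'$ with
$\dist(x,u)=i-2$. The lines $L$ and $L'$ meet at $y$. Let $(\mcA,\mcB)$ be the
plane with $L\in\mcA$ and $L'\in\mcB$. By Observation~\ref{obs:grid}, there is a
line $M\in\mcB$ through $z$, and there is a line $K\in\mcA$ through $u$. The
common vertex of $K$ and $M$ is equal or adjacent to $u$, so its distance from
$x$ is at most $i-1$. Since it lies on $M$, that distance is exactly $i-1$. So
$M$ is descending at $z$. Moreover, $M\ne L$, because $L\notin\mcB$.

The map $L'\mapsto M$ is injective. Indeed, $L$ and $M$ determine the plane
$(\mcA,\mcB)$ by Theorem~\ref{thm:planes}, and $L'$ is the only line of $\mcB$
through $y$. By induction, at least $i-1$ lines are descending at $y$. Their
images, together with $L$, are $i$ lines descending at $z$. This completes the
induction.

There are $D$ lines through $z$, so $i\le D$. Distinct descending lines contain
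distinct neighbors of $z$ at distance $i-1$ from $x$. The neighbors of $z$ at
distance $i+1$ from $x$ lie on the remaining lines through $z$. There are at
most $D-i$ such lines, and each contains $q-1$ neighbors of $z$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} answers Problem~\ref{prob:main} for every $D$. The proof
shows that a graph of Hamming type over a large alphabet has the lines and
planes of a Hamming graph. The multiplicities of the eigenvalues enter only
through regularity, connectivity, and the numbers of vertices and triangles.

A bound of order $D^4$ on $q$ is used in both geometries. For the lines, we need
it to exclude claws and to bound the number of lines at a vertex. For the
planes, we need it to count the edges at light vertices in
Lemma~\ref{lem:existence}, and to bound the number of planes on a line. The
count in Lemma~\ref{lem:existence} appears to be the hardest to improve. It
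allows each of about $dq$ lines to have $d^3/2$ transversals with $L$, whereas
in $H(D,q)$, two disjoint lines that are not parallel have at most one.

The known cospectral mates of which we are aware all have $q\le D$ or $q=4$.

\begin{question}
Is $H(D,q)$ determined by its spectrum whenever $q>D$ and $q\ne4$?
\end{question}

We also do not know whether the count of triangles is needed in
Theorem~\ref{thm:extremal}.

\begin{question}
Let $q$ be large compared to $D$. Is $H(D,q)$ the only connected regular graph
on $q^D$ vertices whose set of eigenvalues is $\{qj-D:0\le j\le D\}$?
\end{question}

\end{document}
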